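\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{mathtools}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem*{rems}{Remarks}
\newtheorem*{notation}{Notation}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\rot}{rot}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\sW}{\mathcal{W}}

\begin{document}

\title{Steady three-dimensional rotational flows: an approach via stream line coordinates and the contraction principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A theorem of Buffoni and Wahl\'en provides locally unique steady Euler flows $v=\nabla f\times\nabla g$ in a periodic slab, near a constant flow, with given Bernoulli function and given boundary values of $f$ and $g$. It was proved by Nash-Moser iteration, and again by Buffoni and S\'er\'e using Kato's theory of locally coercive equations. We deduce it from Banach's fixed point theorem. If $f$ and $g$ are taken as independent variables and the flux is kept as a separate unknown, no derivatives are lost. The only linear problem to be solved has constant coefficients and is treated by Fourier series, and the same estimate gives both existence and uniqueness. Less regularity is required of the data than in the earlier proofs.
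\smallskip

\noindent
{\em Mathematics subject classification (AMS, 2020):}
35Q31, 76B03, 76B47, 35G60, 47H10.
\end{abstract}

\section{Introduction}

The velocity $v$ and the pressure $p$ of a steady ideal flow of unit density satisfy
\begin{equation}
\label{eq: Euler}
(v\cdot\nabla)v=-\nabla p,\qquad \Div v=0.
\end{equation}
We study these equations in the slab $D=(0,L)\times\RR^2$. A function on $D$ is called periodic if it has the given periods $P_1,P_2>0$ in its second and third variables. We write $H^n$ for the space of periodic functions that are of Sobolev class $H^n$ on every bounded open subset of $D$, and $C^n$ for the space of periodic functions in $C^n(\overline D)$. Their norms are taken over the cell $\sP=(0,L)\times(0,P_1)\times(0,P_2)$.

Following Buffoni and Wahl\'en \cite{BuWa}, we look for solutions of the form
\begin{equation}
\label{eq: ansatz}
v=\nabla f\times\nabla g,\qquad p=H(f,g)-\tfrac12|v|^2,
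\end{equation}
with $(f,g)$ close to a fixed pair $(\bar f,\bar g)$ of linear functions of $(x,y,z)$. Let $\bar v=\nabla\bar f\times\nabla\bar g$ and $R=\partial(\bar f,\bar g)/\partial(y,z)$, so that $\bar v_1=\det R$. The Bernoulli function is
\begin{equation}
\label{eq: H}
H(f,g)=c_1f+c_2g+H_0(f,g),
\end{equation}
where $c\in\RR^2$ and $H_0$ has the periods $RP_1e_1$ and $RP_2e_2$. These two vectors span a parallelogram $\sQ$.

\begin{thm}
\label{thm: main}
Assume that $\bar v_1\neq0$ and let $k\ge5$ be an integer. There are constants $\bar\epsilon,\delta,C>0$, depending only on $k,L,P_1,P_2,\bar f,\bar g$, with the following properties.
\begin{itemize}
\item[(i)] Let $f_0,g_0\in H^{k+1}$, let $H$ be as in \eqref{eq: H} with $H_0\in C^k(\RR^2)$, and suppose that
$$
\epsilon\coloneqq\Big(\|(f_0,g_0)\|_{H^{k+1}}^2+\|H_0\|_{C^k(\overline\sQ)}^2+|c|^2\Big)^{1/2}<\bar\epsilon.
$$
Then there are $f^*,g^*\in H^k$, vanishing on $\partial D$ and with $\|(f^*,g^*)\|_{H^k}\le C\epsilon$, such that \eqref{eq: ansatz} solves \eqref{eq: Euler} for
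$$f=\bar f+f_0+f^*,\qquad g=\bar g+g_0+g^*.$$
\item[(ii)] Let $H$ be as in \eqref{eq: H} with $H_0\in C^2(\RR^2)$. Suppose that two pairs $(f,g)$ and $(\tilde f,\tilde g)$ in $(\bar f,\bar g)+C^3$ agree on $\partial D$, and that each of them yields a solution of \eqref{eq: Euler} through \eqref{eq: ansatz}. If $(\nabla f,\nabla g)$ and $(\nabla\tilde f,\nabla\tilde g)$ are within distance $\delta$ of $(\nabla\bar f,\nabla\bar g)$ in $C^1$, then $(f,g)=(\tilde f,\tilde g)$.
\end{itemize}
\end{thm}

\begin{rems}$ $
\begin{itemize}
\item The case $k=6+j$ contains Theorem 1.1 of \cite{BuWa}. There a solution in $H^{6+j}$ is obtained when $(f_0,g_0)$ is small in $H^{13+j}$, $H_0$ is small in $C^{11+j}$ and $c$ is small. Uniqueness is proved there when the gradients are close in $C^2$ and $H_0$ is small in $C^2$.
\item It was left open in \cite{BuWa} whether $C^\infty$ data give $C^\infty$ solutions. The Appendix, which is not needed for Theorem \ref{thm: main}, shows that they do.
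\end{itemize}
\end{rems}

The system satisfied by $(f,g)$ is not elliptic. Its linearization controls the derivative along $v$ but not the whole gradient, and this preferred direction changes at each step of an iteration. In Section \ref{sec: coordinates} we use $(x,f,g)$ as coordinates, so that the preferred direction is always $\partial_x$. In Section \ref{sec: linearization} we invert the linearization at the constant flow. The inverse needs one extra derivative of the right-hand side, but only in the form of an $x$-derivative or of a curl in the two other variables. In Section \ref{sec: contraction} we check that these particular derivatives of the nonlinear terms cost nothing, thanks to the planar identity
\begin{equation}
\label{eq: null}
\rot(\phi\nabla\psi)=\partial_1\phi\,\partial_2\psi-\partial_2\phi\,\partial_1\psi\eqqcolon\{\phi,\psi\},
\end{equation}
in which no second derivatives appear.

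The proof in \cite{BuWa} has three main parts: a lower bound for the second variation of an energy at non-constant flows, commutator and tame estimates in the manner of Kohn and Nirenberg \cite{KoNi} (combined with elliptic regularization), and a Nash-Moser theorem. The closest later work, and the simplest proof that we know of, is by Buffoni and S\'er\'e \cite{BuSe}. They replace the Nash-Moser theorem by a degree-theoretic result of Kato \cite{Ka}, and obtain solutions in $H^5$ from data in $H^7$ with $H$ of class $C^6$. Their argument still needs the lower bound and nonlinear versions of the commutator estimates. None of these ingredients occurs below.

Several of the ideas we use have a history. For planar flows, the stream function was taken as a coordinate by von Mises and by Dubreil-Jacotin \cite{DJ}. Field line labels are a customary tool in formal and numerical work on magnetostatic equilibria between two plates, which obey the same equations; see \cite{ZwLi,ZHQB}. That Lagrangian variables can remove a loss of derivatives goes back to Ebin and Marsden \cite{EbMa}. Danielski and Shnirelman \cite{DaSh} used flow lines as unknowns in order to treat steady planar flows by the ordinary implicit function theorem. The cancellation \eqref{eq: null} is the one behind Cauchy's vorticity invariants (see e.g.\ \cite{ZhFr}), and its role here resembles that of G\"unther's device for isometric embeddings \cite{Gu}. The quadratic form in Section \ref{sec: linearization} is that of \cite{BuWa} at the constant flow, and we recover normal derivatives from the equations as in \cite{KoNi,BuWa}. What we add is a choice of unknowns and spaces in which the present problem becomes a contraction. No result of these papers is used.

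\section{Stream line coordinates}
\label{sec: coordinates}

\begin{notation}
A prime denotes the Jacobian matrix with respect to all three variables. The constants implied by $\lesssim$ and by the word ``small'' depend only on $L,P_1,P_2,\bar f,\bar g$ and the orders of the norms. We use the Sobolev embedding $H^{n+2}\subset C^n$ and the standard product estimate
\begin{equation}
\label{eq: product}
\|\phi\psi\|_{H^i}\lesssim\|\phi\|_{H^n}\|\psi\|_{H^i}\qquad(n\ge2,\ 0\le i\le n).
\end{equation}
In particular $H^n$ is an algebra for $n\geq 2$, and small perturbations of an invertible constant can be inverted in it by a Neumann series.
\end{notation}

If $(f,g)$ is replaced by $R^{-1}(f,g)$ and $H$ by $(\det R)^{-2}H\circ R$, then $v$ is divided by $\det R$ and $p$ by $(\det R)^2$. This preserves \eqref{eq: Euler} and changes the norms in Theorem \ref{thm: main} by bounded factors. We may therefore assume that $R=I$, that is,
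$$(\bar f,\bar g)=(y,z)-xb,\qquad \bar v=(1,b)$$
for some $b\in\RR^2$. The gradient of $H$ then has the periods $P_1$ and $P_2$.

We begin with a routine fact about inverse maps.

\begin{prop}
\label{prop: inverse}
Let $\beta=\pm b$ and let $w\in C^1$ be $\RR^2$-valued with $|w'|\le1/2$. Then $\Psi(x,s)=(x,s+x\beta+w(x,s))$ is a diffeomorphism of $\overline D$, and $\Psi^{-1}(x,s)=(x,s-x\beta+\hat w(x,s))$ with $\hat w$ periodic. If $w\in C^n$, then $\hat w\in C^n$. Each of the estimates
$$
\|\hat w'\|_{C^1}\lesssim\|w'\|_{C^1},\qquad\|\hat w\|_{H^n}\lesssim\|w\|_{H^n}\quad(n\ge3)
$$
holds when its right-hand side is small.
\end{prop}

\begin{proof}
As $w(x,\cdot)$ is a contraction, $\Psi$ is bijective and $\Psi'$ is invertible. Hence $\Psi^{-1}$ is of class $C^n$ when $\Psi$ is. Since $\Psi$ commutes with translations by periods, $\hat w=-w\circ\Psi^{-1}$ is periodic. The chain rule
$$(\phi\circ\Psi^{-1})'=(\phi'M)\circ\Psi^{-1},\qquad M=(\Psi')^{-1},$$
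applied twice, gives the first estimate. If $w$ is small in $H^n$, then $M$ is bounded in the algebra $H^{n-1}$. The bound $\|\phi\circ\Psi^{-1}\|_{H^i}\lesssim\|\phi\|_{H^i}$ holds for $i=0$ by a change of variables, and then successively for $i=1,\dots,n$ by the chain rule and \eqref{eq: product}. Now take $\phi=w$.
\end{proof}

Thus, when $(f,g)=(\bar f,\bar g)+w$ with $w'$ small, the map $(x,y,z)\mapsto(x,f,g)$ has an inverse
\begin{equation}
\label{eq: Phi}
\Phi(x,a)=(x,X(x,a)),\qquad X(x,a)=a+xb+U(x,a),
\end{equation}
with $U$ periodic. Conversely, a periodic $U$ with $U'$ small determines $(f,g)$. We denote by $X_a$ and $U_a$ the $2\times2$ Jacobian matrices with respect to $a\in\RR^2$. Observe that $H=H(a)$ has become a known function of the independent variables.

\begin{prop}
\label{prop: equivalence}
Let $(x,y,z)\mapsto(x,f,g)$ be a $C^3$ diffeomorphism of $\overline D$ with inverse \eqref{eq: Phi}, and define $\rho$ by
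\begin{equation}
\label{eq: mass}
\rho\det X_a=1.
\end{equation}
Then \eqref{eq: ansatz} solves \eqref{eq: Euler} if and only if
\begin{equation}
\label{eq: momentum}
\big(\rho X_a^TX_x\big)_x-\nabla_a\big(\rho(1+|X_x|^2)\big)+\rho^{-1}\nabla_aH=0.
\end{equation}
\end{prop}

\begin{proof}
The field $v$ is divergence free, and $v_1=\det\partial(f,g)/\partial(y,z)$, so $v_1\circ\Phi=\rho\ne0$. Both $v$ and $\Phi_x=(1,X_x)$ are orthogonal to $\nabla f$ and $\nabla g$. Hence $v\circ\Phi=\rho\,(1,X_x)$, and $v\cdot\nabla$ becomes $\rho\,\partial_x$ in the new coordinates.

Let $\sigma=(v\cdot\nabla)v+\nabla p$. Since $v\cdot\sigma=v\cdot\nabla\big(H(f,g)\big)=0$ and $v_1\neq0$, the vector $\sigma$ vanishes if and only if $\sigma_\perp=(\sigma_2,\sigma_3)$ does. By the chain rule,
$$
X_a^T(\sigma_\perp\circ\Phi)=\rho X_a^T(\rho X_x)_x-\nabla_a\big(\tfrac12\rho^2(1+|X_x|^2)\big)+\nabla_aH.
$$
This is $\rho$ times the left-hand side of \eqref{eq: momentum}, because
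\begin{align*}
X_a^T(\rho X_x)_x&=(\rho X_a^TX_x)_x-\tfrac12\rho\nabla_a|X_x|^2,\\
\rho^{-1}\nabla_a\big(\tfrac12\rho^2(1+|X_x|^2)\big)&=\nabla_a\big(\rho(1+|X_x|^2)\big)-\tfrac12\rho\nabla_a|X_x|^2.\qedhere
\end{align*}
\end{proof}

\section{Linearization}
\label{sec: linearization}

From now on $\nabla$, $\Div$ and $\rot$ act in the two variables $a$ only, with $\rot A=\partial_1A_2-\partial_2A_1$. It is important not to eliminate $\rho$ by means of \eqref{eq: mass}, since $\rho$ will have one more derivative than $X_a$. We write $\rho=1+q$, take $u=(q,U)$ as the unknown, and use throughout the abbreviation
$$m=U_x+qb.$$
The pair $(q,m)$ is the linear part of $v\circ\Phi-\bar v$. From $\rho X_x=b+m+qU_x$ and $X_a=I+U_a$ we get
\begin{align*}
\rho\det X_a&=(1+q)(1+\Div U+\det U_a),\\
\rho X_a^TX_x&=b+m+\nabla(b\cdot U)+qU_x+U_a^T(m+qU_x),\\
\rho(1+|X_x|^2)&=1+|b|^2+(q+b\cdot m)+b\cdot U_x+2q\,b\cdot U_x+(1+q)|U_x|^2.
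\end{align*}
The two terms $\nabla(b\cdot U_x)$ cancel in \eqref{eq: momentum}. Therefore \eqref{eq: mass}--\eqref{eq: momentum} is the system
\begin{equation}
\label{eq: system}
q+\Div U=E,\qquad m_x-\nabla(q+b\cdot m)=A_x+B,
\end{equation}
where the triple $(E,A,B)=N(u)$ is given by
\begin{equation}
\label{eq: N}
\begin{aligned}
E&=-q\Div U-(1+q)\det U_a,\\
A&=-qU_x-U_a^T(m+qU_x),\\
B&=\nabla\big(2q\,b\cdot U_x+(1+q)|U_x|^2\big)-(1+q)^{-1}\nabla H.
\end{aligned}
\end{equation}

In this section we regard $N=(E,A,B)$ as given, so that \eqref{eq: system} is linear with constant coefficients. For $k\ge1$, let $\sU_k$ and $\sV_k$ be the Hilbert spaces of periodic pairs $u=(q,U)$ and periodic triples $N=(E,A,B)$ with the norms
$$
\|u\|_k=\|(q,U,U_x)\|_{H^k},\qquad
\|N\|_k=\|(E,E_x,A,A_x,\rot A,B,\rot B)\|_{H^{k-1}}.
$$
The functions $E$ and $\Div U$ have traces on $\partial D$, since they lie in $L^2$ together with their $x$-derivatives.

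\begin{prop}
\label{prop: linear}
Let $k\ge1$, $N\in\sV_k$ and $u^0=(q^0,U^0)\in\sU_k$, with $q^0+\Div U^0=E$ on $\partial D$. Then \eqref{eq: system} has exactly one solution $u\in\sU_k$ such that $u=u^0$ on $\partial D$, and
$$\|u\|_k\lesssim\|u^0\|_k+\|N\|_k.$$
\end{prop}

\begin{proof}
The pair $u^0$ itself solves \eqref{eq: system} for the triple $\big(q^0+\Div U^0,\,m^0,\,-\nabla(q^0+b\cdot m^0)\big)$, whose norm in $\sV_k$ is $\lesssim\|u^0\|_k$. By subtraction we may assume that $u^0=0$ and that $E=0$ on $\partial D$.

The problem decouples into Fourier modes $\phi(x)e^{i\kappa\cdot a}$, with $\kappa\in\frac{2\pi}{P_1}\ZZ\times\frac{2\pi}{P_2}\ZZ$, and these are orthogonal in $\sU_k$ and in $\sV_k$. It is thus enough to treat one mode, with constants independent of $\kappa$. (By uniqueness, real data then give a real solution.) Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\sP)$, and put $F=A_x+B$.

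\smallskip\noindent
{\bf First step: solving the system.}
Let $\sW$ be the space of fields $\eta=\phi(x)e^{i\kappa\cdot a}$ with $\phi\in H^1_0((0,L),\mathbb C^2)$, and set
$$S\eta=(-\Div\eta,\ \eta_x-b\Div\eta).$$
By Poincar\'e's inequality on $(0,L)$,
\begin{equation}
\label{eq: Poincare}
\|\eta\|+\|\eta_x\|+\|\Div\eta\|\lesssim\|S\eta\|,
\end{equation}
so $\sW$ is a Hilbert space for the norm $\|S\eta\|$.

The pair $q^1=E/(1+|\kappa|^2)$, $U^1=-\nabla q^1$ vanishes on $\partial D$ and solves the first equation in \eqref{eq: system}. The general pair with these two properties is $(q,U)=(q^1-\Div\xi,\,U^1+\xi)$ with $\xi\in\sW$, and for it $(q,m)=(q^1,m^1)+S\xi$. The weak form of the second equation is
$$\langle m,\eta_x\rangle-\langle q+b\cdot m,\Div\eta\rangle=-\langle F,\eta\rangle\quad\text{for all }\eta\in\sW.$$
The left-hand side equals $\langle(q,m),S\eta\rangle$, so the condition on $\xi$ is
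\begin{equation}
\label{eq: weak}
\langle S\xi,S\eta\rangle=-\langle(q^1,m^1),S\eta\rangle-\langle F,\eta\rangle\quad\text{for all }\eta\in\sW.
\end{equation}
By the Riesz representation theorem, there is exactly one such $\xi$.

\smallskip\noindent
{\bf Second step: gain of one derivative in $a$.}
Decomposing vectors along $\kappa$ and its normal, and integrating $\langle\rot A_x,\rot\eta\rangle$ by parts in $x$, we find
$$
|\kappa|^2\langle F,\eta\rangle
=\langle\Div F,\Div\eta\rangle-\langle\rot A,\rot\eta_x\rangle+\langle\rot B,\rot\eta\rangle.
$$
On our mode the operators $\Div$ and $\rot$ have norm $|\kappa|$, whence
$$
|\kappa|\,|\langle F,\eta\rangle|\le\|F\|\,\|\Div\eta\|+\|\rot A\|\,\|\eta_x\|+\|\rot B\|\,\|\eta\|.
$$
Together with $|\langle F,\eta\rangle|\le\|F\|\,\|\eta\|$ and \eqref{eq: Poincare}, this gives $(1+|\kappa|)|\langle F,\eta\rangle|\lesssim\|N\|_1\|S\eta\|$. By the definition of $q^1$ and $U^1$, also $(1+|\kappa|)\|(q^1,m^1)\|\lesssim\|E\|+\|E_x\|$. Taking $\eta=\xi$ in \eqref{eq: weak}, we conclude that
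\begin{equation}
\label{eq: gain}
(1+|\kappa|)\,\|(q,m)\|\lesssim\|N\|_1.
\end{equation}

\smallskip\noindent
{\bf Third step: derivatives in $x$.}
We claim that
$$(1+|\kappa|)^{k-\ell}\|\partial_x^\ell(q,m)\|\lesssim\|N\|_k\qquad(0\le \ell\le k).$$
For $\ell=0$ this is \eqref{eq: gain} multiplied by $(1+|\kappa|)^{k-1}$. By \eqref{eq: system},
$$q_x=E_x-\Div(m-qb),\qquad m_x=F+\nabla(q+b\cdot m).$$
Hence $\|\partial_x^{\ell+1}(q,m)\|\lesssim|\kappa|\,\|\partial_x^\ell(q,m)\|+\|\partial_x^\ell(E_x,F)\|$ for $\ell<k$, and the claim follows by induction. So $\|(q,m)\|_{H^k}\lesssim\|N\|_k$. The same bound then holds for $U_x=m-qb$ and for $U=\int_0^xU_x$.
\end{proof}

\section{A solution by the contraction principle}
\label{sec: contraction}

It remains to see that the map $N$ defined by \eqref{eq: N} sends small elements of $\sU_k$ into $\sV_k$, with a small Lipschitz constant. Let
$$Ju=\big(q,\,q',\,U',\,(U_x)'\big),\qquad\text{so that}\quad\|Ju\|_{H^{k-1}}\lesssim\|u\|_k.$$

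\begin{prop}
\label{prop: nonlinear}
Let $H_0\in C^2(\RR^2)$, let $r$ be small, and assume one of the following:
\begin{itemize}
\item[(a)] $k\ge5$, and $\|u\|_k$, $\|\tilde u\|_k$ and $\|\nabla H\|_{H^{k-1}}$ are at most $r$;
\item[(b)] $k=1$, $u,\tilde u\in C^2\times C^3$, and $|Ju|$, $|J\tilde u|$ and $|\nabla H|$ are everywhere at most $r$.
\end{itemize}
Then $N(u),N(\tilde u)\in\sV_k$ and
$$\|N(u)-N(\tilde u)\|_k\lesssim r\,\|u-\tilde u\|_k.$$
\end{prop}

\begin{proof}
We have $U_a^T(m+qU_x)=\sum_{i=1}^2(m+qU_x)_i\nabla U_i$. So \eqref{eq: null} and $\rot\nabla=0$ give
$$
\rot A=-\rot(qU_x)-\sum_{i=1}^2\big\{(m+qU_x)_i,\,U_i\big\},\qquad \rot B=(1+q)^{-2}\{q,H\}.
$$
Moreover $E$ and $A$ are polynomials in $(q,U_x,U_a)$, and the $x$-derivatives of these arguments are entries of $Ju$. Thus, apart from the two terms $-(1+q)^{-1}\nabla H$ and $(1+q)^{-2}\{q,H\}$, each of the seven functions
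$$E,\quad E_x,\quad A,\quad A_x,\quad\rot A,\quad B,\quad\rot B$$
is a polynomial in $Ju$ without constant or linear terms. In particular they all lie in $H^{k-1}$.

It follows that the difference of their values at $u$ and $\tilde u$ is a finite sum of products, each made of one entry of $Ju-J\tilde u$, at least one entry of $(Ju,J\tilde u,\nabla H)$, and possibly powers of $(1+q)^{-1}$ and $(1+\tilde q)^{-1}$. In case (a), estimate all factors in the algebra $H^{k-1}$. In case (b), estimate the first factor in $L^2$ and the others in $L^\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
{\bf Existence.}
Let $U^0$ correspond to $(\bar f+f_0,\bar g+g_0)$ through \eqref{eq: Phi}, and let $u^0=(q^0,U^0)$ with $1+q^0=1/\det(I+U^0_a)$. Proposition \ref{prop: inverse} gives $\|U^0\|_{H^{k+1}}\lesssim\epsilon$. Hence, for some constant $K$,
$$\|u^0\|_k\le K\epsilon,\qquad\|N(0)\|_k=\|\nabla H\|_{H^{k-1}}\le K\epsilon.$$
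For small $r\ge K\epsilon$, consider the non-empty closed set
$$\sB_r=\{u\in\sU_k:\ \|u\|_k\le r,\ u=u^0\text{ on }\partial D\}.$$
If $u\in\sB_r$, then $(q,U_a)=(q^0,U^0_a)$ on $\partial D$. Since $u^0$ satisfies \eqref{eq: mass}, the first component of $N(u)$ equals $q^0+\Div U^0$ on $\partial D$. Proposition \ref{prop: linear} therefore provides a unique $Tu\in\sU_k$ that solves \eqref{eq: system} for the triple $N(u)$ and equals $u^0$ on $\partial D$. By Propositions \ref{prop: linear} and \ref{prop: nonlinear}(a), after enlarging $K$ independently of $\epsilon$ and $r$,
$$
\|Tu\|_k\le K(\epsilon+r^2),\qquad\|Tu-T\tilde u\|_k\le Kr\|u-\tilde u\|_k\qquad(u,\tilde u\in\sB_r).
$$
Take $r=2K\epsilon$, with $\bar\epsilon$ so small that the above applies and $Kr<1/2$. Then $T$ is a contraction of $\sB_r$ into itself. Its fixed point $u=(q,U)$ satisfies \eqref{eq: mass} and \eqref{eq: momentum}.

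By Proposition \ref{prop: inverse}, $U$ corresponds to a pair $(f,g)=(\bar f,\bar g)+w$ with $w\in H^k\subset C^3$ and $\|w\|_{H^k}\lesssim\epsilon$. By Proposition \ref{prop: equivalence}, this pair yields a solution of \eqref{eq: Euler}. The inversion is carried out for each $x$ separately, so $U=U^0$ on $\partial D$ means that $w=(f_0,g_0)$ on $\partial D$. Thus $(f^*,g^*)=w-(f_0,g_0)$ has all the properties in (i).

\smallskip\noindent
{\bf Uniqueness.}
Let $u,\tilde u\in C^2\times C^3$ correspond to the two pairs in (ii) through \eqref{eq: Phi} and \eqref{eq: mass}. Both solve \eqref{eq: system}--\eqref{eq: N}. On $\partial D$ we have $U=\tilde U$, hence $U_a=\tilde U_a$ and $q=\tilde q$, and so the first component of $N(u)-N(\tilde u)$ vanishes there. Proposition \ref{prop: inverse} gives $|Ju|,|J\tilde u|\lesssim\delta$. Solving the second equation in \eqref{eq: system} for $\nabla H$, we see that $|\nabla H|\lesssim\delta$ as well. Proposition \ref{prop: linear} (with $k=1$ and $u^0=0$) and Proposition \ref{prop: nonlinear}(b) now give
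$$\|u-\tilde u\|_1\lesssim\|N(u)-N(\tilde u)\|_1\lesssim\delta\,\|u-\tilde u\|_1.$$
For small $\delta$ this forces $u=\tilde u$, and therefore $(f,g)=(\tilde f,\tilde g)$.
\end{proof}

\appendix

\section*{Appendix: Smooth data}

Fix $k\ge5$ and suppose that the data in Theorem \ref{thm: main}(i) are in addition of class $C^\infty$ up to the boundary, with no condition on the size of their higher derivatives. We show that $f^*,g^*\in C^\infty(\overline D)$, adapting the invariance argument of Ebin and Marsden \cite{EbMa}. We may assume that $\epsilon>0$, so that the fixed point satisfies $\|u\|_k<r$.

The difference $\zeta=u-u^0$ lies in the subspace of $\sU_k$ of pairs vanishing on $\partial D$, and solves
$$\zeta=\Theta(\zeta,U^0,H_0)\coloneqq T(u^0+\zeta)-u^0.$$
The map $\Theta$ is composed of bounded linear maps, and of products and inversions in Banach algebras. It is therefore smooth in $(\zeta,U^0,H_0)\in\sU_k\times H^{k+1}\times C^k$, with $\zeta$ restricted to that subspace, and $\|\partial_\zeta\Theta\|\le1/2$ at our solution. By the implicit function theorem, the nearby fixed points are given by a smooth function $Z$ of $(U^0,H_0)$.

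Now $\Theta$ commutes with the translations $\tau_s$, $s\in\RR^2$, in the variable $a$, and $s\mapsto\tau_s\zeta$ is continuous in $\sU_k$. Hence $\tau_s\zeta=Z(\tau_sU^0,\tau_sH_0)$ for small $s$. As $U^0$ and $H_0$ are smooth, the right-hand side is a smooth function of $s$ with values in $\sU_k$. So all $a$-derivatives of $Y=(q,U,U_x)$ belong to $H^k$, and are thus continuous on $\overline D$.

Finally, \eqref{eq: mass} gives $q_x=-\rho^2(\det X_a)_x$, and the coefficient $\rho X_a^T$ of $U_{xx}$ in \eqref{eq: momentum} is invertible. Consequently $Y_x$ is a smooth function of $(Y,Y_a,\nabla H)$. Induction on the number of $x$-derivatives shows that $Y$ is smooth on $\overline D$, and by Proposition \ref{prop: inverse} so is $(f^*,g^*)$.

\end{document}
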